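\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[colorlinks,linkcolor=red]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cSH}{\mathcal{SH}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\dif}{\mathrm{d}}
\newcommand{\hz}{\widehat{\zeta}}
\DeclareMathOperator{\alt}{alt}
\DeclareMathOperator{\des}{des}
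\DeclareMathOperator{\maj}{maj}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sh}{sh}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Sum}{sum}

\title[A complete set of relations]{A complete set of relations \\ for harmonic differential forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine all linear relations between the derivatives of the alternating harmonic differential forms of the symmetric group by partial elementary symmetric polynomials. This solves a problem of Swanson, who had found two families of such relations. We give an explicit basis of relations for initial segments of the variables, and a spanning set and the character for arbitrary subsets. We also show that all relations with polynomial coefficients follow from the classical ones and one orbit of relations between $1$-forms.
\end{abstract}
\maketitle

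\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Overview of results}

Swanson \cite{Swa} proved two families of ``Tanisaki witness relations'' between the harmonic differential forms $\partial_{e_r(\underline m)}\dif_I\Delta_n$. He exhibited a further relation which neither family explains, and asked for a complete description of the $\bQ$-linear relations between these forms \cite[Problem~8.1]{Swa}.

Our main result, Theorem~\ref{thm:basis}, solves this problem by giving an explicit basis of relations. We then remove the restrictions on the coefficients in two steps. Theorem~\ref{thm:subsets} finds all linear relations when the initial segment $\underline m$ is replaced by arbitrary subsets, so that every Tanisaki generator is allowed. Theorem~\ref{thm:ann} finds all relations with arbitrary polynomial coefficients. Its proof also yields a filtration and a basis of the harmonic differential forms, Theorem~\ref{thm:filtration}.

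We first review the background and then state these results.

\subsection{Classical coinvariants and harmonics}

Let $\cP_n\coloneqq\bQ[x_1,\dots,x_n]$. For $S\subset[n]$, write $e_r(S)$ and $h_r(S)$ for the elementary and complete homogeneous symmetric polynomials in the variables indexed by $S$. Write $x_S$ for the product of these variables and $\Delta(x_S)$ for the product of the differences $x_j-x_i$ with $i<j$ in $S$. We abbreviate $e_r([m])$ to $e_r(\underline m)$ and $\Delta(x_{[n]})$ to $\Delta_n$, and we use $[a,b]$ for an interval of integers.

The \emph{coinvariant algebra}
\[ \cR_n\coloneqq\cP_n/\langle e_1(\underline n),\dots,e_n(\underline n)\rangle \]
is a Poincar\'e duality algebra of dimension $n!$. Let $\partial_f\coloneqq f(\partial_{x_1},\dots,\partial_{x_n})$. By a theorem of Steinberg \cite{Ste}, $\partial_f\Delta_n=0$ if and only if $f=0$ in $\cR_n$. By work of Garsia and Stanton \cite{Gar,GS}, the \emph{descent monomials}
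\[ b_w\coloneqq\prod_{i\,:\,w(i)>w(i+1)}x_{w(1)}\cdots x_{w(i)}\qquad(w\in\fS_n) \]
form a basis of $\cR_n$. The largest exponent in $b_w$ is the number of descents $\des(w)$.

\subsection{Harmonic differential forms}

Adjoin anti-commuting variables $\theta_1,\dots,\theta_n$, and set
\[ \dif_i\coloneqq\sum_{j=1}^n\partial_{x_j}^i\theta_j,\qquad \dif_I\coloneqq\dif_{i_1}\cdots\dif_{i_k}\quad\text{for }I=\{i_1<\dots<i_k\}\subset[n-1]. \]
The space $\cSH_n$ of \emph{harmonic differential forms} is the inverse system of the ideal generated by the $\fS_n$-invariants in the $x$ and $\theta$ variables with no constant term. Swanson--Wallach \cite{SW1} showed that the $\dif_I\Delta_n$ are a basis of its alternating part. Rhoades--Wilson \cite[Thm.~5.1]{RW} proved their conjecture \cite{SW2} that
\begin{equation}\label{eq:operator}
 \cSH_n=\sum_{I\subset[n-1]}\cSH_I,\qquad\text{where }\cSH_I\coloneqq\{\partial_f\dif_I\Delta_n:f\in\cP_n\}.
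\end{equation}
The case of $1$-forms goes back to Alfano \cite{Alf}. A monomial basis of the corresponding quotient ring was found by Angarone--Commins--Karn--Murai--Rhoades \cite{ACKMR}, and its bigraded character by Murai--Rhoades--Wilson \cite{MRW}.

Equation \eqref{eq:operator} gives generators of $\cSH_n$, and we are interested in the relations between them. We use \eqref{eq:operator} only to identify its right-hand side with $\cSH_n$.

\begin{definition}
Let $\cE_n$ be the exterior algebra on $\xi_1,\dots,\xi_{n-1}$, with basis $\xi_I\coloneqq\xi_{i_1}\cdots\xi_{i_k}$, and let $\cA_n\coloneqq\cP_n\otimes\cE_n$. The space of \emph{relations} is
\[ \cK_n\coloneqq\Big\{\sum_If_I\xi_I\in\cA_n:\sum_I\partial_{f_I}\dif_I\Delta_n=0\Big\}. \]
The group $\fS_n$ acts on $\cA_n$ by permuting the $x_j$ and fixing the $\xi_i$.
\end{definition}

\subsection{Tanisaki witness relations}

For a composition $\alpha$ of $n$, the \emph{Tanisaki ideal} \cite{Tan} is generated by the $e_r(S)$ with
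\begin{equation}\label{eq:tanisaki}
 |S|-\sum_i\max(\alpha_i-n+|S|,0)<r\le|S|.
\end{equation}
Motivated by a Hall--Littlewood expansion of Haglund--Rhoades--Shimozono \cite{HRS}, Swanson looked for relations showing that these generators annihilate subquotients of $\cSH_n$. His Generic Pieri Rule \cite[Thm.~1.10]{Swa} gives relations with coefficients $e_r(\underline{n-1})$. His extreme hook relations \cite[Thm.~1.14]{Swa} allow shorter initial segments, for sets $I$ of a special shape. Both are proved by cancellation among marked staircase diagrams.

\subsection{A basis of relations}

For a finite set $J$ of integers, let $\Sum(J)$ be the sum of its elements and let $\Delta(J)$ be the product of the differences $j-i$ with $i<j$ in $J$.

\begin{definition}\label{def:rho}
For $1\le r\le m\le n$, let
\[ \rho_{m,r}\coloneqq\sum_{\substack{J\subset[n-1]\\|J|=n-m}}(-1)^{\delta(J)}\Delta(J)\,e_{r+\delta(J)}(\underline m)\,\xi_J, \]
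where $\delta(J)\coloneqq\Sum([m,n-1])-\Sum(J)\ge0$. In particular $\rho_{n,r}=e_r(\underline n)$.
\end{definition}

For $m<n$, these elements are not new. Up to sign they are the extreme hook relations in the case $k=s$, $u=0$, in the notation of \cite{Swa}. Our main result is that they and their multiples by the $\xi_i$ account for everything.

\begin{theorem}\label{thm:basis}
The space of $\bQ$-linear relations between the forms
\[ \dif_I\Delta_n\quad\text{and}\quad\partial_{e_r(\underline m)}\dif_I\Delta_n\qquad(1\le r\le m\le n,\ I\subset[n-1]) \]
has the basis
\[ \{\xi_K\rho_{m,r}:1\le r\le m\le n,\ K\subset[m-1]\}. \]
Its dimension is $(n-1)2^n+1$. The forms $\dif_I\Delta_n$, together with the forms $\partial_{e_r(\underline m)}\dif_I\Delta_n$ for which $I\not\supset[m,n-1]$, are a basis for the span of all these forms.
\end{theorem}

\begin{example}
Let $n=8$ and $m=6$, and write $e_r$ for $e_r(\underline6)$. Then
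\begin{align*}
 \rho_{6,4}&=e_4\xi_{67}-2e_5\xi_{57}+e_6(3\xi_{47}+\xi_{56}),\\
 \rho_{6,3}&=e_3\xi_{67}-2e_4\xi_{57}+e_5(3\xi_{47}+\xi_{56})-e_6(4\xi_{37}+2\xi_{46}).
\end{align*}
The relation left unexplained in \cite[\S8]{Swa} is
\[ 4\xi_3\rho_{6,4}-3\xi_4\rho_{6,3}=4e_6\xi_{356}-8e_5\xi_{357}+4e_4\xi_{367}-3e_5\xi_{456}+6e_4\xi_{457}-3e_3\xi_{467}. \]
\end{example}

\begin{remark}\label{rem:count}
Fix $m$ and $k$, and put $\ell=n-k$. Theorem~\ref{thm:basis} gives $m\binom{m-1}{\ell-1}=\ell\binom m\ell$ independent relations between $k$-forms. This is also the sum of $\sum_i\max(\alpha_i-n+m,0)$ over all compositions $\alpha$ of $n$ with $\ell$ parts. So there are exactly as many independent relations as there are pairs consisting of such an $\alpha$ and a generator $e_r(\underline m)$ in \eqref{eq:tanisaki}.
\end{remark}

\subsection{Arbitrary Tanisaki generators}

The polynomials $e_r(S)$, with $S\subset[n]$ arbitrary, span the space $\cL_n$ of multilinear polynomials. A relation may now mix subsets which are not nested. Nevertheless, no new relations appear.

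\begin{theorem}\label{thm:subsets}
The space $\cK_n\cap(\cL_n\otimes\cE_n)$ is spanned by the $\fS_n$-images of the elements $\xi_K\rho_{m,r}$ with $m\ge n/2$. For $0\le k<n$ and $\ell=n-k$, its $k$-form component has Frobenius characteristic
\[ \ell\binom n\ell s_{(n)}+\sum_{1\le j\le n/2}\ell\left[\binom{n-j}{\ell}-\binom{j-1}{\ell}\right]s_{(n-j,j)}. \]
\end{theorem}

\subsection{The annihilator of the Vandermonde determinant}

For $j\in[n]$, let
\[ \kappa_j\coloneqq\sum_{i=1}^{n-1}x_j^{n-i}\xi_i. \]
Modulo the $e_r(\underline n)$, we have $\kappa_n=-\rho_{n-1,1}$, which is the Generic Pieri Rule for $I=\{1\}$ up to sign. The next result extends Steinberg's theorem to differential forms.

\begin{theorem}\label{thm:ann}
The space $\cK_n$ is the ideal of $\cA_n$ generated by
\[ e_1(\underline n),\dots,e_n(\underline n),\ \kappa_1,\dots,\kappa_n. \]
\end{theorem}

\subsection{A filtration}

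For $0\le c\le n$, define the \emph{descent ideal}
\[ \cD_c\coloneqq\langle e_1(\underline n),\dots,e_n(\underline n)\rangle+\langle x_J\Delta(x_J):J\subset[n],\ |J|=c\rangle\subset\cP_n. \]
Set $\max\varnothing\coloneqq0$.

\begin{theorem}\label{thm:filtration}
List the subsets of $[n-1]$ as $I_1,I_2,\dots$ with $\max I_1\le\max I_2\le\cdots$. Then the annihilator in $\cP_n$ of
\[ \sum_{i\le p}\cSH_{I_i}\Big/\sum_{i<p}\cSH_{I_i} \]
is $\cD_{n-\max I_p}$. Moreover, $\cSH_n$ has the basis
\[ \{\partial_{b_w}\dif_I\Delta_n:w\in\fS_n,\ I\subset[n-1-\des(w)]\}. \]
\end{theorem}

Swanson's Question~1.3 in \cite{Swa} asks for a filtration of this shape whose annihilators are Tanisaki ideals. Our annihilators are different, and we make no claim about that question. One stated motivation for it was to find a basis of $\cSH_n$ made of monomial derivatives of the $\dif_I\Delta_n$, and Theorem~\ref{thm:filtration} supplies one. Its indexing parallels that of the generalized descent basis in \cite{HRS}.

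\subsection{Paper organization}

Section~\ref{sec:wronskian} derives the $\rho_{m,r}$ from a Wronskian. Section~\ref{sec:descent} studies the descent ideals, and Section~\ref{sec:ann} proves Theorems~\ref{thm:ann} and~\ref{thm:filtration}. Section~\ref{sec:special} bounds the number of relations involving a single polynomial. These bounds drive the inductions which prove Theorem~\ref{thm:basis} in Section~\ref{sec:basis} and Theorem~\ref{thm:subsets} in Section~\ref{sec:subsets}. Section~\ref{sec:further} lists two open problems.

\section{Wronskian relations}\label{sec:wronskian}

By Steinberg's theorem, $\cK_n$ is the kernel of the $\cP_n$-algebra homomorphism
\begin{equation}\label{eq:model}
 \cA_n\to\cR_n\otimes\textstyle\bigwedge(\theta_1,\dots,\theta_n),\qquad\xi_i\mapsto\omega_i\coloneqq\sum_jx_j^i\theta_j.
\end{equation}
Hence $\cK_n$ is an $\fS_n$-stable two-sided ideal. It is homogeneous for the exterior degree, and also for the \emph{weight}, in which $x_j$ has weight $1$ and $\xi_i$ has weight $i$. Write $\omega_I$ for the image of $\xi_I$. The coefficient of $\theta_J$ in $\omega_I$ is the alternant
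\[ \alt_I(x_J)\coloneqq\det(x_j^i)_{i\in I,\,j\in J}. \]
In particular, the coefficients of $\omega_{[a]}$ are the $x_J\Delta(x_J)$ with $|J|=a$.

Let $\cK_n'$ be the ideal generated by the elements listed in Theorem~\ref{thm:ann}.

\begin{lemma}\label{lem:contain}
We have $\cK_n'\subset\cK_n$.
\end{lemma}

\begin{proof}
In $\cR_n[[t]]$ we have $\prod_{j\in S}(1-tx_j)^{-1}=\prod_{j\notin S}(1-tx_j)$, so $h_r(S)=0$ for $r>n-|S|$. The coefficient of $\theta_l$ in the image of $\kappa_j$ is $\sum_{i=1}^{n-1}x_j^{n-i}x_l^i$. This equals $(n-1)x_j^n$ if $l=j$, and $h_n(\{j,l\})-x_j^n-x_l^n$ otherwise. Both vanish in $\cR_n$.
\end{proof}

\begin{lemma}\label{lem:rho}
We have $\rho_{m,r}\in\cK_n'$ for $1\le r\le m\le n$.
\end{lemma}

\begin{proof}
We work in $(\cA_n/\cK_n')[t]$. Let $\xi(t)\coloneqq\sum_i\xi_it^{n-i}$, and form the products of derivatives
\[ W_0\coloneqq1,\qquad W_c\coloneqq\xi(t)\,\xi'(t)\cdots\xi^{(c-1)}(t). \]
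Since $\xi(x_j)=\kappa_j=0$, we can write $\xi(t)=(t-x_j)\eta_j(t)$, where $\eta_j$ has coefficients of exterior degree $1$. Then $\xi^{(c)}=c\,\eta_j^{(c-1)}+(t-x_j)\eta_j^{(c)}$. Each derivative of $\eta_j$ squares to zero, so induction on $c$ gives
\[ W_c=(t-x_j)^c\,\eta_j\eta_j'\cdots\eta_j^{(c-1)},\qquad W_{c+1}=(t-x_j)\,W_c\,\eta_j^{(c)}. \]
The second identity holds for every $j$. Put $s=n-m$ and use it with $j=m+1+c$ for $c=0,\dots,s-1$. It shows that $W_s$ is a multiple of $\prod_{j>m}(t-x_j)$. As $\prod_{j=1}^n(t-x_j)=t^n$, we obtain
\begin{equation}\label{eq:wronskian}
 W_s\prod_{j\le m}(t-x_j)\equiv0\pmod{t^n}.
\end{equation}

The coefficient of $\xi_J$ in $W_s$ is the Wronskian of the monomials $t^{n-j}$ with $j\in J$, namely $(-1)^{\binom s2}\Delta(J)\,t^{s+\delta(J)}$. So the coefficient of $t^{n-r}$ on the left of \eqref{eq:wronskian} is $(-1)^{\binom s2+r}\rho_{m,r}$.
\end{proof}

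The following are the witness relations for Theorem~\ref{thm:filtration}.

\begin{lemma}\label{lem:witness}
If $1\le a\le n-1$ and $J\subset[n]$ has size $n-a$, then
\[ x_J\Delta(x_J)\sum_{i=1}^ah_{a-i}(J)\,\xi_i\in\cK_n'. \]
\end{lemma}

\begin{proof}
Let $c=n-a$, and consider the $c\times c$ determinant with rows $(x_j,\dots,x_j^{c-1},\kappa_j)$ for $j\in J$. Expansion along the last column shows that it lies in $\cK_n'$. Its coefficient of $\xi_i$ is the determinant with rows $(x_j,\dots,x_j^{c-1},x_j^{n-i})$. This is zero for $i>a$, and is $x_J\Delta(x_J)h_{a-i}(J)$ for $i\le a$.
\end{proof}

\section{Descent ideals}\label{sec:descent}

We now find a basis of $\cP_n/\cD_c$. Our tool is the basis of $\cR_n$ by specialized non-symmetric Jack polynomials. This basis is due to Griffeth \cite{Gri}, and its construction uses the intertwiners of Knop--Sahi \cite{KS}. We include the construction, since we need to follow an ideal through it.

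\subsection{Operators}

Let $\tau_{ij}$ exchange $x_i$ and $x_j$, let $\tau_i\coloneqq\tau_{i,i+1}$, and let $\gamma f\coloneqq f(x_n,x_1,\dots,x_{n-1})$. With $N_{ij}\coloneqq(x_i-x_j)^{-1}(1-\tau_{ij})$, put
\[ Y_i\coloneqq1+\sum_{j<i}\tau_{ij}-\sum_{j\ne i}x_jN_{ij},\qquad\Phi\coloneqq x_n\gamma,\qquad\Psi\coloneqq\gamma^{-1}\sum_{j<n}N_{nj}. \]
These operators commute with multiplication by symmetric polynomials, so they act on $\cR_n$.

\begin{lemma}\label{lem:operators}
We have
\begin{gather*}
 Y_i\tau_i=\tau_iY_{i+1}-1,\qquad Y_{i+1}\tau_i=\tau_iY_i+1,\qquad Y_j\tau_i=\tau_iY_j\quad(j\ne i,i+1),\\
 Y_i\Phi=\Phi Y_{i+1}\quad(i<n),\qquad Y_n\Phi=\Phi Y_1,\qquad\Psi\Phi=n-Y_1.
\end{gather*}
\end{lemma}

\begin{proof}
The operators $U_i\coloneqq\sum_{j\ne i}x_jN_{ij}$ satisfy $\sigma U_i\sigma^{-1}=U_{\sigma(i)}$ for $\sigma\in\fS_n$. This gives the first line.

As operators, $N_{ij}x_j=x_jN_{ij}-\tau_{ij}$ and $N_{ij}x_i=x_jN_{ij}+1$. The former gives
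\[ 1-Y_i=\sum_{j<i}N_{ij}x_j+\sum_{j>i}x_jN_{ij}. \]
Therefore, for $i<n$,
\[ x_n\gamma(1-Y_{i+1})\gamma^{-1}=x_n\Big(N_{in}x_n+\sum_{j<i}N_{ij}x_j+\sum_{i<j<n}x_jN_{ij}\Big)=(1-Y_i)x_n. \]
Also $x_n\gamma(1-Y_1)\gamma^{-1}=\sum_{j<n}x_nx_jN_{nj}=(1-Y_n)x_n$, because $x_nx_j$ commutes with $N_{nj}$. Finally, $\Psi\Phi=\gamma^{-1}(U_n+n-1)\gamma=U_1+n-1=n-Y_1$.
\end{proof}

\subsection{Eigenvectors}

Regard $\pi\in\fS_n$ as the word $\pi(1)\cdots\pi(n)$. Let $D(\pi)$ be the set of $v$ such that $v+1$ precedes $v$ in this word, so that $|D(\pi)|=\des(\pi^{-1})$. A nonzero homogeneous $f\in\cR_n$ has \emph{type} $\pi$ if $Y_if=\pi(i)f$ for all $i$.

\begin{lemma}\label{lem:eigen}
The space $\cR_n$ has a basis $\{f_\pi:\pi\in\fS_n\}$ in which $f_\pi$ has type $\pi$. If $|D(\pi)|\ge c$, then $f_\pi$ lies in the image of $\cD_c$.
\end{lemma}

\begin{proof}
Let $f$ have type $\pi$, and put $u=\pi(i+1)-\pi(i)$. By Lemma~\ref{lem:operators}, $(\tau_i-u^{-1})f$ is zero or has type $\pi\tau_i$. It is nonzero if $|u|\ge2$, since $\tau_i^2=1$. Likewise $\Phi f$ is zero or has type $\pi(2)\cdots\pi(n)\pi(1)$. It is nonzero if $\pi(1)\ne n$, since $\Psi\Phi f=(n-\pi(1))f$. We can thus realize two moves on types:
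\begin{enumerate}
 \item[(a)] exchange adjacent letters which differ by at least $2$;
 \item[(b)] move the first letter to the end, provided it is not $n$.
\end{enumerate}
In both cases the new eigenvector lies in every $\fS_n$-stable ideal containing $f$.

Move (a) preserves the degree and $D(\pi)$. The words with a given $D(\pi)=D$ are the linear extensions of a zigzag order on $[n]$. Any two are connected by exchanges of adjacent incomparable letters, and these exchanges are moves of kind (a).

A letter $v<n$ begins one of these words exactly when $v\notin D$ and either $v=1$ or $v-1\in D$. Move (b) then replaces $D$ by $(D\setminus\{v-1\})\cup\{v\}$, and raises both $\Sum(D)$ and the degree by $1$. So we may insert $1$ into $D$, or increase an element of $D$ by $1$, whenever the new element is in $[n-1]\setminus D$. Every subset of $[n-1]$ of size at least $c$ arises from $[c]$ by such steps. Hence from any $\pi$ with $D(\pi)=[c]$ we can reach every $\pi'$ with $|D(\pi')|\ge c$.

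The constant $1$ has the identity as its type. Taking $c=0$, we obtain an eigenvector $f_\pi$ of every type $\pi$, of degree $\Sum(D(\pi))$. These $n!$ vectors have distinct joint eigenvalues, so they form a basis, and each is determined by its type up to a scalar.

It remains, for $1\le c\le n-1$, to find one $\pi$ with $D(\pi)=[c]$ and $f_\pi$ in the image of $\cD_c$. Take $\pi=(c+1,c,\dots,1,c+2,\dots,n)$. For $i\le c$, the vector $(\tau_i+1)f_\pi$ is a multiple of $f_{\pi\tau_i}$. But $D(\pi\tau_i)\subsetneq[c]$, so $f_{\pi\tau_i}$ has smaller degree than $f_\pi$, and the multiple is zero. Thus $f_\pi$ is alternating in $x_1,\dots,x_{c+1}$, of degree $\binom{c+1}2$. Antisymmetrizing a homogeneous representative shows that it is a scalar multiple of $\Delta(x_{[c+1]})$. Expanding this determinant along its row of ones writes it as a signed sum of the $x_J\Delta(x_J)$ with $J\subset[c+1]$ and $|J|=c$.
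\end{proof}

\subsection{A basis and a duality}

Write $\overline{\cD}_c$ for the image of $\cD_c$ in $\cR_n$.

\begin{lemma}\label{lem:descent}
For $0\le c\le n$, the monomials $b_w$ with $\des(w)<c$ are a basis of $\cP_n/\cD_c$. The annihilator of $\overline{\cD}_c$ in $\cR_n$ is $\overline{\cD}_{n-c}$.
\end{lemma}

\begin{proof}
The cases $c=0$ and $c=n$ are immediate, so suppose $0<c<n$. Order the monomials $x^\eta$ first by $\sum_j\eta_j^2$ and then lexicographically. We claim that
\[ Y_ix^\eta=\pi_\eta(i)x^\eta+\text{lower monomials}, \]
where
\[ \pi_\eta(i)\coloneqq1+\#\{j:\eta_j>\eta_i\}+\#\{j<i:\eta_j=\eta_i\}. \]
Indeed, $x_jN_{ij}(x_i^ax_j^b)$ is $\sum_{p=b}^{a-1}x_i^px_j^{a+b-p}$ if $a\ge b$, and is $-\sum_{p=a}^{b-1}x_i^px_j^{a+b-p}$ if $a<b$. After adding the terms $\tau_{ij}$ with $j<i$, every monomial other than $x^\eta$ arises either by moving two exponents strictly closer together, or by exchanging two exponents so that the larger moves to the right. The coefficient of $x^\eta$ is as stated.

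No exponent larger than $\max\eta$ is produced. So the span of the monomials with all exponents less than $c$ is stable under the $Y_i$, and its joint eigenvalues are the corresponding $\pi_\eta$. If $v\in D(\pi_\eta)$, then the $v$th largest entry of $\eta$ is strictly greater than the next. Hence $|D(\pi_\eta)|<c$. The image of this span in $\cR_n$ therefore lies in $\Span\{f_\pi:|D(\pi)|<c\}$. The image contains the independent monomials $b_w$ with $\des(w)<c$, so counting dimensions gives
\begin{equation}\label{eq:span}
 \Span\{b_w:\des(w)<c\}=\Span\{f_\pi:|D(\pi)|<c\}\quad\text{in }\cR_n.
\end{equation}
By Lemma~\ref{lem:eigen}, these $b_w$ span $\cP_n/\cD_c$, and
\begin{equation}\label{eq:lower}
 \dim\overline{\cD}_c\ge\#\{w:\des(w)\ge c\}.
\end{equation}

Now multiply the relation in Lemma~\ref{lem:witness}, with $a=c$, by $\xi_{[c-1]}$. We get $x_J\Delta(x_J)\omega_{[c]}=0$ whenever $|J|=n-c$. This says that $\overline{\cD}_{n-c}\overline{\cD}_c=0$. By Poincar\'e duality, the annihilator of $\overline{\cD}_c$ has dimension $n!-\dim\overline{\cD}_c$. On the other hand, reversing words shows that the right-hand sides of \eqref{eq:lower} for $c$ and $n-c$ add up to $n!$. So \eqref{eq:lower} is an equality, and both assertions follow.
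\end{proof}

\section{Annihilator and filtration proofs}\label{sec:ann}

Call $b_w\xi_I$ \emph{standard} if $\des(w)<n-\max I$. We show that the standard elements span modulo $\cK_n'$ and are independent modulo $\cK_n$.

\begin{proof}[Proof of Theorems~\ref{thm:ann} and~\ref{thm:filtration}]
Let $\max I=a$. We have
\begin{equation}\label{eq:reduce}
 \cD_{n-a}\,\xi_I\subset\cK_n'+\sum_{\max I'<a}\cP_n\xi_{I'}.
\end{equation}
For $a=0$ this holds because $\cD_n=\langle e_1(\underline n),\dots,e_n(\underline n)\rangle$. For $a>0$, multiply the relation in Lemma~\ref{lem:witness} by $\xi_{I\setminus\{a\}}$. By Lemma~\ref{lem:descent} and induction on $p$, it follows that $\sum_{i\le p}\cP_n\xi_{I_i}$ is spanned modulo $\cK_n'$ by the standard elements it contains.

Suppose that a nonzero combination $\sum_If_I\xi_I$ of standard elements lies in $\cK_n$. We may assume that all the sets $I$ have the same size. Among those with $f_I\ne0$, choose $I$ with $a=\max I$ as large as possible. Every other set $I'$ that occurs is a subset of $[a]$ of the same size as $I$, so it meets $[a]\setminus I$. Multiplying by $\xi_{[a]\setminus I}$ therefore gives $f_I\omega_{[a]}=0$. Thus $f_I$ annihilates $\overline{\cD}_a$, and so $f_I\in\cD_{n-a}$ by Lemma~\ref{lem:descent}. But $f_I$ is a nonzero combination of the $b_w$ with $\des(w)<n-a$, which contradicts the same lemma.

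Since $\cK_n'\subset\cK_n$, we conclude that $\cK_n'=\cK_n$ and that the standard elements are a basis of $\cA_n/\cK_n\cong\cSH_n$. The $p$th quotient of the filtration is cyclic, is annihilated by $\cD_{n-\max I_p}$ by \eqref{eq:reduce}, and has a basis indexed by the $w$ with $\des(w)<n-\max I_p$. By Lemma~\ref{lem:descent}, its annihilator is exactly $\cD_{n-\max I_p}$.
\end{proof}

\begin{remark}
The space \eqref{eq:span} is the image of an $\fS_n$-stable span of monomials. By Adin--Brenti--Roichman \cite{ABR}, its graded Frobenius series is $\sum q^{\maj(T)}s_{\sh(T)}$, summed over standard tableaux with fewer than $c$ descents. The forms $\dif_I\Delta_n$ are alternating, and derivatives lower degree. After transposing tableaux, Theorem~\ref{thm:filtration} gives the bigraded Frobenius series of $\cSH_n$ as
\[ \sum_Tq^{\maj(T)}\prod_{i=1}^{\des(T)}(1+zq^{-i})\,s_{\sh(T)}. \]
This agrees with the theorem of Murai--Rhoades--Wilson \cite{MRW}.
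\end{remark}

\section{Specialization and leading sets}\label{sec:special}

For a homogeneous polynomial $f$, let
\[ \fa(f)\coloneqq\{\phi\in\cE_n:f\phi\in\cK_n\}. \]
This is an ideal of $\cE_n$, homogeneous for exterior degree and weight. In this section we bound its dimension for $f=x_{[m]}$ and for $f=g_j$, where
\[ G_j\coloneqq\prod_{i=1}^j(x_{2i-1}-x_{2i}),\qquad g_j\coloneqq G_j\,x_{[2j+1,n]}\qquad(j\le n/2). \]

\subsection{Specialization}

It is convenient to reverse the indexing. Put $\zeta_a\coloneqq\xi_{n-a}$, so that $\kappa_j=\sum_ax_j^a\zeta_a$. For $C\subset[n-1]$, let $\hz_C$ be the product of the $\zeta_a$ with $a\notin C$, in increasing order. We identify $\cE_n$ with $\cE_{n-1}\otimes\bigwedge(\zeta_{n-1})$ by matching the generators $\zeta_a$.

\begin{lemma}\label{lem:special}
Let $n\ge2$. Setting one variable $x_i$ to zero and renumbering the others maps $\cK_n$ into $\cK_{n-1}\otimes\bigwedge(\zeta_{n-1})$.
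\end{lemma}

\begin{proof}
It suffices to check the generators in Theorem~\ref{thm:ann}. Each $e_r(\underline n)$ maps to $e_r(\underline{n-1})$ or to zero, and $\kappa_i$ maps to zero. Every other $\kappa_j$ maps to the corresponding generator for $n-1$ variables plus $x_j^{n-1}\zeta_{n-1}$, after renumbering. The power $x_j^{n-1}$ vanishes in $\cR_{n-1}$.
\end{proof}

We shall often apply this repeatedly. Suppose that $f$ becomes $f'$ when all but $n'$ variables are set to zero, and that all the sets $C$ below lie in $[n'-1]$. Extracting the coefficient of $\zeta_{n'}\cdots\zeta_{n-1}$ gives
\begin{equation}\label{eq:special}
 f\sum_Cc_C\hz_C\in\cK_n\quad\Longrightarrow\quad f'\sum_Cc_C\hz_C\in\cK_{n'},
\end{equation}
where $\hz_C$ on the right is formed in $\cE_{n'}$.

\subsection{Three nonzero forms}

\begin{lemma}\label{lem:nonzero}
None of the following elements lies in $\cK_n$:
\begin{enumerate}
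 \item[(i)] $x_{[m]}\hz_{\{n-m\}}$, where $1\le m\le n-1$;
 \item[(ii)] $g_1\hz_{\{1\}}$, where $n\ge2$;
 \item[(iii)] $g_j\hz_{\{j,b\}}$, where $2\le j\le n/2$ and $j<b\le n-j+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $f$ homogeneous of degree $\binom n2$, define the scalar $\int f$ by
\[ \sum_{\sigma\in\fS_n}\sgn(\sigma)\,\sigma f=\Big(\int f\Big)\Delta_n. \]
It vanishes if $f=0$ in $\cR_n$. On a monomial, it is the sign of the exponent vector if this vector is a permutation of $0,\dots,n-1$, and is zero otherwise.

We shall compute integrals $\int x^\eta\alt_I(x_J)$. A term of $\alt_I(x_J)$ assigns the elements of $I$ as exponents to the variables indexed by $J$, and $x^\eta$ raises some of these exponents. If the raising preserves their relative order in every contributing term, then all contributions have the same sign.

(i) Here $\hz_{\{n-m\}}=\pm\xi_I$ with $I=[n-1]\setminus\{m\}$. Take $J=[2,n-1]$ and consider $\int x_{[m]}\alt_I(x_J)$. The variables $x_n$ and $x_1$ have exponents $0$ and $1$. The other exponents are raised by $0$ or $1$, which preserves their order if they remain distinct. Assigning $[m-1]$ to $x_2,\dots,x_m$ gives a contributing term. So the integral is nonzero, and hence so is the coefficient of $\theta_J$ in $x_{[m]}\omega_I$.

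(ii) We have $g_1=x_{[n]\setminus\{2\}}-x_{[n]\setminus\{1\}}$. If $g_1\hz_{\{1\}}\in\cK_n$, then by symmetry all the elements $x_{[n]\setminus\{i\}}\hz_{\{1\}}$ are congruent modulo $\cK_n$. Their sum is $e_{n-1}(\underline n)\hz_{\{1\}}\in\cK_n$, so each lies in $\cK_n$. This contradicts (i) for $m=n-1$.

(iii) Here $\hz_{\{j,b\}}=\pm\xi_I$ with
\[ I=[1,n-b-1]\cup[n-b+1,n-j-1]\cup[n-j+1,n-1]. \]
Let $T=[2j+1,n]$. The bounds on $b$ allow us to choose $T'\subset T$ of size $n-b-j+1$. Put $B=\{3,5,\dots,2j-1\}\cup T'$, so that $|B|=n-b$, and put $J=[4,n]$. We show that $\int x_B\,g_j\alt_I(x_J)\ne0$.

The monomials $\pm x_A$ of $g_j$ are indexed by the sets $A$ consisting of $T$ and one element of each pair $\{2i-1,2i\}$, $i\le j$. Consider a contributing term of $x_Bx_A\alt_I(x_J)$. The variables $x_1,x_2$ have exponents $0,1$ in some order. So $x_3$ has exponent $2$, and $3\in A$.

The exponents on $J$ must then be raised from $I$ to $[3,n-1]$, each by at most $2$. This forces $1\mapsto3$, then $2\mapsto4$, and so on through $n-b-1\mapsto n-b+1$. Only variables in $A\cap B\cap J$ can be raised by $2$, and $|B\cap J|=n-b-1$. Hence $B\subset A$, and the remaining exponents are raised by $0$ or $1$. The raising therefore preserves order.

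Contributing terms exist: assign the three intervals of $I$ to the variables indexed by $B\setminus\{3\}$, $T\setminus T'$ and $\{4,6,\dots,2j\}$, respectively. Exactly two sets $A$ contain $B$, and they are exchanged by $\tau_{12}$. Their monomials have opposite signs in $g_j$, while $\tau_{12}$ fixes $x_B\alt_I(x_J)$ and negates $\int$. So the two nonzero contributions are equal.
\end{proof}

\subsection{Leading sets}

For distinct sets $C,C'$ of the same size, say that $C$ precedes $C'$ if it contains the least element of their symmetric difference. The \emph{leading set} of a nonzero bihomogeneous $\phi\in\cE_n$ is the first $C$ for which $\hz_C$ occurs in $\phi$. The dimension of $\fa(f)$ is the number of distinct leading sets of its bihomogeneous elements.

These leading sets form a simplicial complex. Indeed, if $\phi$ has leading set $C$ and $C_0\subset C$, then $\phi\prod_{a\in C\setminus C_0}\zeta_a$ has leading set $C_0$. By weight homogeneity, $\{a\}$ is a face of the complex if and only if $f\hz_{\{a\}}\in\cK_n$.

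\begin{lemma}\label{lem:bounds}
For $1\le m\le n-1$ and $1\le j\le n/2$, we have
\[ \dim\fa(x_{[m]})\le2^{m-1},\qquad\dim\fa(g_j)\le2^{n-j-1}+(j-1)2^{j-2}. \]
\end{lemma}

\begin{proof}
Suppose $x_{[m]}\hz_{\{a\}}\in\cK_n$ with $a\le n-m$. Setting $x_{m+a+1},\dots,x_n$ to zero and using \eqref{eq:special} contradicts Lemma~\ref{lem:nonzero}(i) in $m+a$ variables. So every leading set of $\fa(x_{[m]})$ lies in $[n-m+1,n-1]$. This gives the first bound.

Now consider $g_j$. For $1\le a\le j$, setting $x_2,x_4,\dots,x_{2(j-a)}$ to zero turns $g_j$ into $g_a$ in $n'=n-j+a$ variables, up to a permutation of the variables. Taking $a=1$ and using Lemma~\ref{lem:nonzero}(ii), we see that $\{1\}$ is not a face.

We claim that $\{a,b\}$ is not a face if $2\le a\le j$ and $a<b\le n-j+1$. Otherwise $\fa(g_j)$ contains an element
\[ \phi=\hz_{\{a,b\}}+\sum_{1\le i<(b-a)/2}c_i\,\hz_{\{a+i,b-i\}}. \]
Since $b\le n'-a+1\le n'-1$, we may apply \eqref{eq:special} to get $g_a\phi\in\cK_{n'}$. Every term of $\phi$ except the first is divisible by $\zeta_1\cdots\zeta_a$. In $n'$ variables, the relation $\rho_{n'-a,n'-a}$ is a nonzero multiple of $x_{[n'-a]}\zeta_1\cdots\zeta_a$. As $g_a$ is multilinear of degree $n'-a$, symmetry gives $g_a\zeta_1\cdots\zeta_a\in\cK_{n'}$. Thus $g_a\hz_{\{a,b\}}\in\cK_{n'}$, contrary to Lemma~\ref{lem:nonzero}(iii).

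A face is therefore either a subset of $[j+1,n-1]$, or the union of one element of $[2,j]$ with a subset of $[n-j+2,n-1]$. There are $2^{n-j-1}$ sets of the first kind and $(j-1)2^{j-2}$ of the second.
\end{proof}

\section{Basis of relations proof}\label{sec:basis}

We now prove Theorem~\ref{thm:basis}, first for one value of $m$ at a time. For $0\le m\le n$, let
\[ \cV_{n,m}\coloneqq\cK_n\cap\Span\{e_r(\underline m)\xi_I:0\le r\le m,\ I\subset[n-1]\}. \]
The generators in Theorem~\ref{thm:ann} vanish at $x_1=\dots=x_n=0$. So no relation has a nonzero term of degree $0$ in the $x$ variables.

\begin{lemma}\label{lem:fixed}
The elements $\xi_K\rho_{m,r}$, with $r\in[m]$ and $K\subset[m-1]$, are a basis of $\cV_{n,m}$. In particular $\dim\cV_{n,m}=m2^{m-1}$.
\end{lemma}

\begin{proof}
These elements lie in $\cV_{n,m}$ by Lemma~\ref{lem:rho}. We have $\delta(J)=0$ only for $J=[m,n-1]$. So the part of $\xi_K\rho_{m,r}$ of lowest $x$-degree is a nonzero multiple of
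\begin{equation}\label{eq:lowest}
 e_r(\underline m)\,\xi_{K\cup[m,n-1]}.
\end{equation}
These lowest terms are linearly independent, and hence so are the $\xi_K\rho_{m,r}$.

We prove $\dim\cV_{n,m}\le m2^{m-1}$ by induction on $n$. The cases $m=0$ and $m=n$ follow from the observation before the lemma. Suppose $0<m<n$. By Lemma~\ref{lem:special}, setting $x_m=0$ gives a linear map
\[ \cV_{n,m}\to\cV_{n-1,m-1}\otimes\textstyle\bigwedge(\zeta_{n-1}). \]
It sends $e_r(\underline m)$ to $e_r(\underline{m-1})$ for $r<m$, and sends $e_m(\underline m)=x_{[m]}$ to zero. So its kernel is $x_{[m]}\fa(x_{[m]})$. By Lemma~\ref{lem:bounds} and induction,
\[ \dim\cV_{n,m}\le2^{m-1}+2(m-1)2^{m-2}=m2^{m-1}.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
The polynomials $1$ and $e_r(\underline m)$, for $1\le r\le m\le n$, are linearly independent in $\cP_n$. So a linear relation between the given forms is the same as an element of $\cK_n$ of the form
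\[ F=\phi_0+\sum_{m=1}^nF_m,\qquad F_m=\sum_{r=1}^me_r(\underline m)\phi_{m,r},\qquad\phi_0,\phi_{m,r}\in\cE_n. \]
We know that $\phi_0=0$ and $F_n\in\cK_n$. We claim that $F_m\in\cK_n$ for $m<n$ as well.

The transposition $\tau_i$ fixes $F_m$ for all $i\ne m$. Hence $(1-\tau_m)F_m=(1-\tau_m)F\in\cK_n$, and the class of $F_m$ in $\cA_n/\cK_n$ is $\fS_n$-invariant. It therefore equals the class of the average of $F_m$ over $\fS_n$. That average lies in $\cK_n$, because the average of $e_r(\underline m)$ is a multiple of $e_r(\underline n)$. This proves the claim.

The space of relations is thus $\bigoplus_{m=1}^n\cV_{n,m}$. Lemma~\ref{lem:fixed} gives the stated basis, of size $\sum_mm2^{m-1}=(n-1)2^n+1$. The lowest terms \eqref{eq:lowest} are exactly the $e_r(\underline m)\xi_I$ with $r\ge1$ and $I\supset[m,n-1]$. The remaining elements therefore span a complement to the space of relations, which proves the last assertion.
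\end{proof}

\section{Arbitrary subsets proof}\label{sec:subsets}

We prove Theorem~\ref{thm:subsets} one isotypic component at a time. For $0\le j\le n/2$ and $j\le r\le n-j$, let
\[ g_{j,r}\coloneqq G_j\,e_{r-j}([2j+1,n]), \]
so that $g_{j,n-j}=g_j$.

By Young's rule, the degree $r$ part of $\cL_n$ is the direct sum of the Specht modules $S^{(n-j,j)}$ with $j\le\min(r,n-r)$. The polynomial $G_j$ generates $S^{(n-j,j)}$. Multiplying by $e_{r-j}(\underline n)$ and then discarding the monomials which are not multilinear is an equivariant map, and it sends $G_j$ to $g_{j,r}$. Hence, as an $\fS_n$-module,
\begin{equation}\label{eq:isotypic}
 \cK_n\cap(\cL_n\otimes\cE_n)\cong\bigoplus_{0\le j\le n/2}S^{(n-j,j)}\otimes\cN_{n,j},
\end{equation}
where
\[ \cN_{n,j}\coloneqq\cK_n\cap\Span\{g_{j,r}\xi_I:j\le r\le n-j,\ I\subset[n-1]\}. \]
The $j$th summand of \eqref{eq:isotypic} is generated by $\cN_{n,j}$. For $j=0$ we have $\cN_{n,0}=\cV_{n,n}$.

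\begin{lemma}\label{lem:upper}
For $1\le j\le n/2$, we have $\dim\cN_{n,j}\le(n-j)2^{n-j-1}-(j-1)2^{j-2}$.
\end{lemma}

\begin{proof}
Fix $j$ and induct on $n$. If $n=2j$, then $\cN_{n,j}=g_j\fa(g_j)$. The bound in Lemma~\ref{lem:bounds} is then $(j+1)2^{j-2}$, which equals the claimed bound.

Suppose $n>2j$. Setting $x_n=0$ kills $g_j$, and sends each other $g_{j,r}$ to its counterpart in $n-1$ variables. By Lemma~\ref{lem:special}, it gives a linear map $\cN_{n,j}\to\cN_{n-1,j}\otimes\bigwedge(\zeta_{n-1})$ with kernel $g_j\fa(g_j)$. By Lemma~\ref{lem:bounds} and induction,
\begin{align*}
 \dim\cN_{n,j}&\le2^{n-j-1}+(j-1)2^{j-2}+2\big[(n-j-1)2^{n-j-2}-(j-1)2^{j-2}\big]\\
 &=(n-j)2^{n-j-1}-(j-1)2^{j-2}.\qedhere
\end{align*}
\end{proof}

For the matching lower bound we use a theorem of Gottlieb \cite{Got}: if $i\le m\le n-i$, then the inclusion matrix of the $i$-subsets of $[n]$ in the $m$-subsets of $[n]$ has rank $\binom ni$ over $\bQ$.

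\begin{proof}[Proof of Theorem~\ref{thm:subsets}]
Fix $1\le j\le n/2$, and put $m=n-j$ and $S_0=[n]\setminus\{2,4,\dots,2j\}$. Let $\cV$ be the image of $\cV_{n,m}$ under a permutation carrying $[m]$ to $S_0$. The operator $\epsilon\coloneqq\prod_{i=1}^j(1-\tau_{2i-1})$ satisfies
\[ \epsilon\,e_r(S_0)=\begin{cases}g_{j,r}&j\le r\le m,\\0&r<j.\end{cases} \]
So it restricts to a map $\epsilon\colon\cV\to\cN_{n,j}$. Its kernel consists of the relations of the form $\sum_{r<j}e_r(S_0)\phi_r$ with $\phi_r\in\cE_n$.

We embed this kernel in $\cV_{n,j-1}$. By Gottlieb's theorem, there are rational numbers $c_S$, indexed by the $m$-subsets $S$ of $[n]$, such that for every $(j-1)$-subset $S'$,
\[ \sum_{S\supset S'}c_S=\begin{cases}1&S'=[j-1],\\0&\text{otherwise}.\end{cases} \]
For $r<j$, the sum of $e_r(S')$ over the $(j-1)$-subsets $S'$ of $S$ is $\binom{m-r}{j-1-r}e_r(S)$. Hence
\[ \binom{m-r}{j-1-r}\sum_Sc_S\,e_r(S)=e_r(\underline{j-1}). \]
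If $\sum_{r<j}e_r(S_0)\phi_r$ is a relation, then by symmetry so is $\sum_{r<j}e_r(S)\phi_r$ for every $m$-subset $S$. Combining these with the coefficients $c_S$ gives
\[ \sum_{r<j}\binom{m-r}{j-1-r}^{-1}e_r(\underline{j-1})\,\phi_r\in\cV_{n,j-1}. \]
This defines an injection $\ker\epsilon\to\cV_{n,j-1}$ which preserves exterior degree.

By Lemma~\ref{lem:fixed},
\[ \dim\epsilon\cV\ge\dim\cV_{n,n-j}-\dim\cV_{n,j-1}=(n-j)2^{n-j-1}-(j-1)2^{j-2}. \]
This is the upper bound in Lemma~\ref{lem:upper}. So $\epsilon\cV=\cN_{n,j}$, and the injection is an isomorphism.

The equality $\epsilon\cV=\cN_{n,j}$ shows that the $j$th summand of \eqref{eq:isotypic} lies in the span of the $\fS_n$-images of the $\xi_K\rho_{n-j,r}$. The same holds for $j=0$, since $\cN_{n,0}=\cV_{n,n}$. This proves the spanning statement. Finally, for each $m$ the $k$-form component of $\cV_{n,m}$ has dimension $m\binom{m-1}{\ell-1}=\ell\binom m\ell$, by Lemma~\ref{lem:fixed}. The $k$-form component of $\cN_{n,j}$ therefore has dimension $\ell\binom n\ell$ for $j=0$, and $\ell\binom{n-j}\ell-\ell\binom{j-1}\ell$ for $j\ge1$.
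\end{proof}

\section{Further directions}\label{sec:further}

Theorem~\ref{thm:subsets} treats coefficients of degree at most $1$ in each variable, and Theorem~\ref{thm:ann} treats coefficients of unbounded degree. The proof of Lemma~\ref{lem:descent} suggests looking at the intermediate cases.

\begin{problem}
For $c\ge3$, find generators over $\cE_n$ and the character of the space of relations whose coefficients have degree less than $c$ in each variable.
\end{problem}

Swanson also asked for a conceptual explanation of his relations, possibly a topological or geometric one \cite[Problem~8.2]{Swa}. The congruence \eqref{eq:wronskian} gives an algebraic explanation: the odd polynomial $\xi(t)$ vanishes at every $x_j$, so its $s$-fold Wronskian is divisible by any $s$ of the factors $t-x_j$. We have not given a geometric one.

\begin{problem}
Interpret \eqref{eq:wronskian} and the count in Remark~\ref{rem:count} in terms of Springer fibers.
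\end{problem}

\begin{thebibliography}{99}

\bibitem{ABR} R.~M. Adin, F.~Brenti, and Y.~Roichman, Descent representations and multivariate statistics, \emph{Trans. Amer. Math. Soc.} 357 (2005), 3051--3082.

\bibitem{Alf} J.~Alfano, A basis for the $Y$ subspace of diagonal harmonic polynomials, \emph{Discrete Math.} 193 (1998), 17--31.

\bibitem{ACKMR} R.~Angarone, P.~Commins, T.~Karn, S.~Murai, and B.~Rhoades, Superspace coinvariants and hyperplane arrangements, \emph{Adv. Math.} 467 (2025).

\bibitem{Gar} A.~M. Garsia, Combinatorial methods in the theory of Cohen--Macaulay rings, \emph{Adv. Math.} 38 (1980), 229--266.

\bibitem{GS} A.~M. Garsia and D.~Stanton, Group actions on Stanley--Reisner rings and invariants of permutation groups, \emph{Adv. Math.} 51 (1984), 107--201.

\bibitem{Got} D.~H. Gottlieb, A certain class of incidence matrices, \emph{Proc. Amer. Math. Soc.} 17 (1966), 1233--1237.

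\bibitem{Gri} S.~Griffeth, Jack polynomials and the coinvariant ring of $G(r,p,n)$, \emph{Proc. Amer. Math. Soc.} 137 (2009), 1621--1629.

\bibitem{HRS} J.~Haglund, B.~Rhoades, and M.~Shimozono, Ordered set partitions, generalized coinvariant algebras, and the Delta Conjecture, \emph{Adv. Math.} 329 (2018), 851--915.

\bibitem{KS} F.~Knop and S.~Sahi, A recursion and a combinatorial formula for Jack polynomials, \emph{Invent. Math.} 128 (1997), 9--22.

\bibitem{MRW} S.~Murai, B.~Rhoades, and A.~Wilson, A proof of the Fields Conjectures, arXiv:2505.24027.

\bibitem{RW} B.~Rhoades and A.~T. Wilson, The Hilbert series of the superspace coinvariant ring, \emph{Forum Math. Pi} 12 (2024), e16.

\bibitem{Ste} R.~Steinberg, Differential equations invariant under finite reflection groups, \emph{Trans. Amer. Math. Soc.} 112 (1964), 392--400.

\bibitem{Swa} J.~P. Swanson, Tanisaki witness relations for harmonic differential forms, arXiv:2109.05080.

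\bibitem{SW1} J.~P. Swanson and N.~R. Wallach, Harmonic differential forms for pseudo-reflection groups I. Semi-invariants, \emph{J. Combin. Theory Ser. A} 182 (2021).

\bibitem{SW2} J.~P. Swanson and N.~R. Wallach, Harmonic differential forms for pseudo-reflection groups II. Bi-degree bounds, \emph{Comb. Theory} 3 (2023).

\bibitem{Tan} T.~Tanisaki, Defining ideals of the closures of the conjugacy classes and representations of the Weyl groups, \emph{T\^ohoku Math. J.} 34 (1982), 575--585.

\end{thebibliography}

\end{document}
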